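\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newcounter{rem}
\newcommand{\rem}{\par\medskip\refstepcounter{rem}\noindent{\sc Remark \therem}\ \ }
\newcommand{\bPf}{\noindent\textsc{Proof}\ \ }
\newcommand{\ePf}{\hspace*{\fill}~$\Box$\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{Short Proofs of Solomon's Annihilation and Kernel Theorems for Abelian Fields}
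\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Solomon used the Kummer theory of cyclotomic units to define a map $\fd_\infty$ from the
$p$-ramified Iwasawa module of an abelian field to a completed group-ring. We give short proofs, in full
generality, of his two main results: the image of $\fd_\infty$ satisfies a real analogue of Stickelberger's
Theorem, and its kernel is the subgroup fixing the $p$-power roots of the units with trivial local norms above $p$.
The second proof also identifies the kernel with the $\Lambda$-torsion submodule, without any explicit
reciprocity law.
\end{abstract}

\section{Introduction}
Fix an odd prime $p$ and a finite abelian extension $K$ of $\Q$. For $n\geq 0$ put $K_n=K(\mu_{p^{n+1}})$, and
let $K_\infty$ be the union of these fields. For $n\leq\infty$ let $K_n^+$ be the maximal real subfield of $K_n$
and put $G_n^+=\Gal(K_n^+/\Q)$. Let $A_n^+$ be the $p$-part of $\Cl(K_n^+)$ and let $\Gamma_n=\Gal(K_\infty/K_n)$.
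Finally, let $M_\infty$ be the largest abelian pro-$p$ extension of $K_\infty$ in which only primes above $p$
ramify, and put $\fX_\infty=\Gal(M_\infty/K_\infty)$.

In~\cite{Sol}, Solomon constructs a map $\fd_\infty:\fX_\infty\to\Z_p[[G_\infty^+]]$ and singles out two results
about it. His `main annihilation result' says that its image kills real ideal classes. The main result of his
Section~4 determines its kernel. Our purpose is to prove both more simply. They are Theorems~\ref{thm:ann}
and~\ref{thm:ker}, here as in~\cite{Sol}. No restriction is placed on $[K:\Q]$ or on the behaviour of $p$ in $K$,
and no result of~\cite{Sol} is used.

Section~\ref{sec:def} defines $\fd_\infty(h)$ by means of a single $\Z_p$-valued homomorphism $\kappa_h$ on
$p$-units.

Section~\ref{sec:ann} proves the annihilation theorem by working over one fixed real field. Thaine's argument
shows that a certain bi-additive map on an absolute Galois group vanishes on the diagonal. One substitution then
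shows that twice this map vanishes identically. We need no information on the structure of Kummer extensions as
Galois modules, and no descent from the infinite level.

Section~\ref{sec:ker} proves the kernel theorem. The difficulty is that vanishing Euler factors make Solomon's
units miss certain characters. He deals with this by comparing the maps attached to all subfields of the tower.
We observe instead that only finitely many characters are missed in the whole tower. A $\Z_p$-valued homomorphism
supported on finitely many characters is invariant under some $\Gamma_s$, and therefore kills every norm-coherent
sequence. This gives both inclusions at once.

In Section~\ref{sec:tor} the same invariance shows in a few lines that the kernel is the $\Lambda$-torsion
submodule of $\fX_\infty$. The proof of this in~\cite[\S 6]{Sol} passes through semilocal units, odd $L$-values and
Coleman's explicit reciprocity law. None of these appears here.

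Several ingredients come from earlier work. The construction of relations in the class group in
Claim~\ref{claim}, including the use of a polynomial, is Thaine's~\cite{Thaine}; see
also~\cite[\S 15.2]{Wash}. We retain it, together with \v{C}ebotarev's Theorem, and simplify the rest of the
annihilation argument. The closest proof is Solomon's own, which also reduces to a diagonal case by means of
complex conjugation. The other route is Rubin's theorem~\cite{Rubin}, developed further by All~\cite{All} and
Jaulent~\cite{Jau}. Remark~\ref{rem:compare} compares these with ours. The squares $(sc)^2$ that we substitute are
familiar from Kolyvagin's work on Heegner points~\cite{Gross}. Ideals related to Solomon's occur in~\cite{KS}
and~\cite{NN}; see the account in~\cite{NQD}. Our Lemma~\ref{lem:span} is the classical calculation that also
underlies~\cite[Lemma~4]{Sol}. The study of universal norms of $p$-units goes back to Kuz'min~\cite{Kuz}, and
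their connection with $\Lambda$-torsion is known; see for example McCallum~\cite{McC}.

We do not treat the results of~\cite{Sol} on Fitting ideals or its four-term exact sequence.

As to notation, all number fields lie in $\Qb\subset\C$, we write $c$ for complex conjugation, and
$\xi_l=\exp(2\pi i/l)$. The unit group of a number field $F$ is $E(F)$, and $\Cl(F)$ is its class group in the
wide sense, written additively. The augmentation ideal of $\Z_p[G]$ is $I(\Z_p[G])$. Numbered references
to~\cite{Sol} are to the arXiv version.

\section{Kummer Symbols and the Map $\fd_\infty$}\label{sec:def}
Let $l\geq 1$ and $\alpha\in\Qb^\times$, and suppose that $\sigma\in\Gal(\Qb/\Q)$ fixes $\alpha$ and $\mu_l$.
Define $\langle\alpha,\sigma\rangle_l\in\Z/l\Z$ by
\[
\sigma(\alpha^{1/l})/\alpha^{1/l}=\xi_l^{\langle\alpha,\sigma\rangle_l}.
\]
This is independent of the root chosen, and is a homomorphism in each variable. If $h\in\Gal(\Qb/K_\infty)$, the
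symbols $\langle\,\cdot\,,h\rangle_{p^m}$ for $m\geq 1$ are the reductions of one homomorphism
\[
\kappa_h:K_\infty^\times\longrightarrow\Z_p .
\]
Thus $\kappa_h(\alpha)=0$ if and only if $h$ fixes all $p$-power roots of $\alpha$. The restriction of $\kappa_h$
to $p$-units depends only on the image of $h$ in $\fX_\infty$, so we use the same notation for $h\in\fX_\infty$.

Let $f_n$ be the conductor of $K_n$. It is the product of a power of $p$ greater than $1$ and an integer $f'$
which is prime to $p$ and independent of $n$. For each positive divisor $k$ of $f'$ put
\[
\eps_{n,k}=N_{\Q(\mu_{f_n})/K_n^+}(1-\xi_{f_n}^k),\qquad\mbox{and write}\quad\eps_n=\eps_{n,1}.
\]
These are $p$-units, because $p$ divides the order of $\xi_{f_n}^k$. For $m\geq n$ the conjugates of
$\xi_{f_m}$ over $\Q(\mu_{f_n})$ are the numbers $\zeta\xi_{f_m}$ with $\zeta\in\mu_{f_m/f_n}$. Since $p\nmid k$,
we have $\prod_\zeta(1-\zeta^k\xi_{f_m}^k)=1-\xi_{f_n}^k$. Hence each sequence $(\eps_{n,k})_n$ is
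{\em norm-coherent}: $N_{K_m^+/K_n^+}\eps_{m,k}=\eps_{n,k}$ whenever $m\geq n$.

It follows that for $h\in\fX_\infty$ the elements
\begin{equation}\label{eq:dn}
\fd_n(h)=\sum_{g\in G_n^+}\kappa_h(g^{-1}\eps_n)\,g\ \in\ \Z_p[G_n^+]
\end{equation}
are compatible under restriction. Their limit is $\fd_\infty(h)\in\Z_p[[G_\infty^+]]$. For $n\leq\infty$, the
image of the continuous homomorphism $\fd_n$ is denoted $\fD_n$.

\rem These are the objects of~\cite{Sol}. Solomon sums over $\Gal(K_n/\Q)$ with a factor $\frac12$, and then
identifies the plus-part of its group-ring with the group-ring of $G_n^+$ by restriction. His element
$\iota_n(\{\bar\eta_n,\bar h\}_n)$ thereby becomes
$\sum_{g\in G_n^+}\langle g^{-1}\eps_n,h\rangle_{p^{n+1}}\,g$. For $h\in\fX_\infty$ this is~(\ref{eq:dn}) modulo
$p^{n+1}$, so the two limits agree. His second map $\fj_\infty$ is $\fd_\infty$ followed by an involution of
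$\Z_p[[\Gal(K_\infty/\Q)]]$, and so has the same kernel.

\section{Thaine's Relation and the Annihilation Theorem}\label{sec:ann}
Let $f>1$ and $l\geq 1$ be integers and let $F$ be any real subfield of $\Q(\mu_f)$. Put
\[
G=\Gal(F/\Q),\qquad \eps=N_{\Q(\mu_f)/F}(1-\xi_f),\qquad \Omega=\Gal(\Qb/F(\mu_l)).
\]
We use two homomorphisms. The first is
\[
\theta:\Omega\longrightarrow(\Z/l\Z)[G],\qquad
\theta(\sigma)=\sum_{g\in G}\langle g^{-1}\eps,\sigma\rangle_l\,g .
\]
The second is the surjection $\cl:\Gal(\Qb/F)\to\Gal(H/F)\cong\Cl(F)$, where $H$ is the Hilbert class field of $F$
and the isomorphism is Artin's. Since $H$ is real, $\cl(c)=0$.

\begin{thm}\label{thm:finite}
For all $h,s\in\Omega$ we have $2\,\theta(h)\,\cl(s)=0$ in $\Cl(F)/l\,\Cl(F)$.
\end{thm}
\bPf We reduce to the diagonal case:
\begin{claim}\label{claim}
For all $\sigma\in\Omega$ we have $\theta(\sigma)\,\cl(\sigma)=0$ in $\Cl(F)/l\,\Cl(F)$.
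\end{claim}
Grant this, and put $x=sc$. Then $x$ fixes $F$ and inverts $\mu_l$, so $x^2\in\Omega$. If $y^l\in F^\times$ then
$x(y)=\zeta y$ for some $\zeta\in\mu_l$, whence $x^2(y)=\zeta^{-1}\zeta y=y$. Thus $\theta(x^2)=0$, while
$\cl(x^2)=2\,\cl(s)$. The Claim for $\sigma=hx^2$ and for $\sigma=h$ now reads
\[
\theta(h)\bigl(\cl(h)+2\,\cl(s)\bigr)=0\qquad\mbox{and}\qquad\theta(h)\,\cl(h)=0 .
\]
Subtracting gives the Theorem.

To prove the Claim, take a finite Galois extension of $\Q$ containing $H$ and all $l$th roots of $\eps$. By
\v{C}ebotarev's Theorem, $\sigma$ acts on it as the Frobenius element of an unramified prime $\fQ$ lying over a
prime number $q\nmid 2fl$. Since $\sigma\in\Omega$, the prime $q$ splits completely in $F(\mu_l)$. Hence
$l\mid q-1$, the class of $q$ lies in $\Delta=\Gal(\Q(\mu_f)/F)\subset(\Z/f\Z)^\times$, and $\cl(\sigma)=[\fq]$,
where $\fq$ is the prime of $F$ below $\fQ$.

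Let $t>0$ be a primitive root modulo $q$ and put $F'=F(\mu_q)$. As $q$ is unramified in $F$, the group
$\Gal(F'/F)$ has order $q-1$ and is generated by $\tau:\xi_q\mapsto\xi_q^t$. The primes $g\fq$, for $g\in G$, are
totally ramified in $F'$ with uniformiser $\pi=1-\xi_q$, and no other finite prime ramifies. The polynomial
\[
u(X)=\prod_{a\in\Delta}(1-\xi_f^aX)\in\mathcal{O}_F[X]
\qquad\mbox{satisfies}\qquad
\prod_{\zeta^q=1}u(\zeta)=\prod_{a\in\Delta}(1-\xi_f^{aq})=u(1)=\eps .
\]
Cancelling $u(1)$, we see that the algebraic integer $u(\xi_q)$ has norm $1$ to $F$. It is therefore a unit and,
by Hilbert's Theorem~90, equals $\tau(\beta)/\beta$ for some $\beta\in F'^\times$. The ideal $(\beta)$ is fixed by
$\tau$, so its part prime to $q$ comes from a fractional ideal $\fb$ of $F$. Let $b_g$ be the valuation of $\beta$
at the prime above $g\fq$. Then $(N_{F'/F}\beta)=\fb^{q-1}\prod_g(g\fq)^{b_g}$, so
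\begin{equation}\label{eq:rel}
\Bigl(\sum_{g\in G}b_g\,g\Bigr)[\fq]\ \in\ l\,\Cl(F).
\end{equation}

Modulo the prime above $g\fq$ we have $\xi_q\equiv1$ and $\tau(\pi)/\pi=1+\xi_q+\dots+\xi_q^{t-1}\equiv t$.
Moreover, $\tau$ acts trivially on the residue field. Writing $\beta$ as $\pi^{b_g}$ times a local unit, we get
$\eps\equiv u(\xi_q)=\tau(\beta)/\beta\equiv t^{b_g}$. In other words, $g^{-1}\eps\equiv t^{b_g}\pmod{\fq}$.
Since $\mu_l$ injects into the residue field of $\fQ$, there is an integer $w$ with
$t^{(q-1)/l}\equiv\xi_l^w\pmod\fQ$. The Frobenius congruence for an $l$th root of $g^{-1}\eps$ gives
\[
\xi_l^{\langle g^{-1}\eps,\sigma\rangle_l}\equiv(g^{-1}\eps)^{(q-1)/l}\equiv\xi_l^{wb_g}\pmod{\fQ}.
\]
Hence $\theta(\sigma)=w\sum_gb_g\,g$, and~(\ref{eq:rel}) proves the Claim.\ePf

Now take $F=K_n^+$ and $f=f_n$, so that $\eps=\eps_n$. Because $\cl(c)=0$, we have
\begin{equation}\label{eq:onto}
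\cl\bigl(\Gal(\Qb/K_n)\bigr)=\Cl(K_n^+).
\end{equation}
For $l=p^{n+1}$ we have $F(\mu_l)=K_n$, and we obtain~\cite[Theorem~1]{Sol}:
\begin{cor}
If $n\geq0$ and $h\in\Gal(\Qb/K_n)$, then $\sum_{g\in G_n^+}\langle g^{-1}\eps_n,h\rangle_{p^{n+1}}\,g$ kills
$\Cl(K_n^+)/p^{n+1}\Cl(K_n^+)$.\ePf
\end{cor}
Taking $l$ larger gives the real analogue of Stickelberger's Theorem. Let $n_0$ be the least $n\geq0$ for which
$K_\infty/K_n$ is totally ramified above $p$.

\begin{thm}\label{thm:ann}
For every abelian $K$ and every odd $p$:
\begin{enumerate}
\item $\fD_\infty$ annihilates $\varprojlim A_m^+$, the limit being taken with respect to norms;
\item $\fD_n$ annihilates $A_n^+$ for all $n\geq n_0$;
\item $I(\Z_p[G_n^+])\,\fD_n$ annihilates $A_n^+$ for all $n\geq0$.
\end{enumerate}
\end{thm}
\bPf Let $B$ be the projection of $\cl(\Gal(\Qb/K_\infty))$ to $A_n^+$, and let $l$ be a power of $p$ that kills
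$A_n^+$. Every $h\in\Gal(\Qb/K_\infty)$ lies in $\Omega$, and $\theta(h)$ is $\fd_n(h)$ modulo $l$. So
Theorem~\ref{thm:finite} gives $\fD_nB=0$.

By~(\ref{eq:onto}), $\cl$ induces a surjection $\Gamma_n\to A_n^+/B$. It is trivial on inertia groups, since $H/F$
is unramified. Hence $B=A_n^+$ when $n\geq n_0$, which proves part~2. The surjection is also equivariant for
$\Gal(\Qb/\Q)$, which acts trivially on $\Gamma_n$ by conjugation because $K_\infty/\Q$ is abelian. Hence
$I(\Z_p[G_n^+])A_n^+\subset B$, which proves part~3. Part~1 follows from part~2 on taking the limit over
$n\geq n_0$.\ePf

\rem\label{rem:compare}Solomon proves his diagonal case in $K_n(\mu_q)^+$. This calls for a discussion of
conductors and linear disjointness, the general norm relations for cyclotomic units, and an allowance for
ramification of index $2$ above $p$. In Thaine's field $F(\mu_q)$ one polynomial identity suffices. Solomon then
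splits the Galois group of a maximal $p$-ramified extension into plus- and minus-parts in order to choose $q$.
Here the substitution $\sigma=hx^2$ takes the place of that step. Finally, his modulus is tied to the layer, so he
reaches $A_n^+$ by going up the tower and descending again, whereas our $l$ is free.

Rubin's method, as set out for instance in~\cite[\S 2]{Jau}, starts from an abstract equivariant homomorphism on
units. It forms the Kummer extension attached to the kernel, controls the intersection with the class field, finds
a generator of a cyclic Galois module, and uses the self-injectivity of $(\Z/l\Z)[G]$. None of these steps is
needed above.

\section{Norm-Coherent Sequences and the Kernel of $\fd_\infty$}\label{sec:ker}
Let $D$ be the decomposition group of $p$ in $G_n^+$, and let $E^0(K_n^+)$ be the kernel of $\sum_{g\in D}g$ on
$E(K_n^+)$. It consists of the units whose local norms to $\Q_p$ are all $1$. Let $N_\infty^0\subset M_\infty$ be
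the field generated over $K_\infty$ by the $p$-power roots of all elements of $E^0(K_n^+)$, for all $n$.

By a {\em character} we shall mean a character $\chi$ of some $G_n^+$, regarded both as a character of
$G_\infty^+$ and as a primitive, even Dirichlet character of conductor $f_\chi$. Put
\[
V=\Qb\otimes_\Z\{\mbox{$p$-units of $K_\infty^+$}\}=\bigoplus_\chi V_\chi ,
\]
where $G_\infty^+$ acts on $V_\chi$ through $\chi$. We fix an embedding $\Qb\to\Qb_p$ and extend each $\kappa_h$
to a $\Qb$-linear map $V\to\Qb_p$.

\begin{thm}\label{thm:ker}
We have $\ker(\fd_\infty)=\Gal(M_\infty/N_\infty^0)$. More precisely, the following conditions on
$h\in\fX_\infty$ are equivalent:
\begin{enumerate}
\item[(a)] $\fd_\infty(h)=0$;
\item[(b)] $\kappa_h(V_\chi)=0$ for all but finitely many $\chi$;
\item[(c)] $\kappa_h$ kills every term of every norm-coherent sequence of $p$-units $\alpha_n\in K_n^+$;
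\item[(d)] $h$ fixes $N_\infty^0$.
\end{enumerate}
\end{thm}
The proof uses two standard facts, which we state as lemmas. Note that for a prime number $r$, we have
$\chi(r)=1$ exactly when $\chi$ is trivial on the decomposition group of $r$.

\begin{lemma}\label{lem:finite}
For each prime number $r$, only finitely many characters satisfy $\chi(r)=1$.
\end{lemma}
\bPf The decomposition group of $r$ in $G_\infty^+$ is closed, and it is infinite because
$\Q_r(\mu_{p^\infty})/\Q_r$ is. Since $G_\infty^+$ has an open subgroup isomorphic to $\Z_p$, this decomposition
group has finite index.\ePf

\begin{lemma}\label{lem:span}
The groups $E^0(K_n^+)$, for $n\geq0$, together span $\bigoplus_{\chi(p)\neq1}V_\chi$. Furthermore, let $\chi$ be a
character of $G_n^+$ and let $k\mid f'$. Suppose that $f_\chi$ divides $f_n/k$ and that $\chi(r)\neq1$ for every
prime $r$ dividing $f_n/k$. Then $V_\chi$ lies in the span of the conjugates of $\eps_{n,k}$.
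\end{lemma}
\bPf By Dirichlet's unit theorem, each non-trivial character of $G_n^+$ occurs exactly once in
$\Qb\otimes E(K_n^+)$. The $p$-units modulo the units embed in $\Z[G_n^+/D]$, and so contribute only characters
with $\chi(p)=1$. Hence if $\chi(p)\neq1$, then $V_\chi$ is a line contained in the span of the units. These
$\chi$ are precisely the characters that vanish on $\sum_{g\in D}g$, which proves the first statement.

For the second, put $f=f_n/k$. As $p\mid f$, the space $V_\chi$ is a line. So it is enough to show that its element
$v=\sum_{g\in G_n^+}\bar\chi(g)\otimes g\eps_{n,k}$ is non-zero. The linear map
$z\otimes\alpha\mapsto z\log|\alpha|$ sends $v$ to $[\Q(\mu_{f_n}):\Q(\mu_f)]$ times
\[
\sum_{a\in(\Z/f\Z)^\times}\bar\chi(a)\log|1-\xi_f^a|
=-\mathfrak{g}(\bar\chi)\,L(1,\chi)\prod_{r\mid f}(1-\bar\chi(r)).
\]
Here $\mathfrak{g}(\bar\chi)$ is the Gauss sum, and the identity is the classical one for a non-trivial even
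character of conductor dividing $f$ (see~\cite[Thm.~4.9 and \S 8.1]{Wash}). The Gauss sum and $L(1,\chi)$ are
non-zero, and so are the other factors by hypothesis.\ePf

\noindent{\sc Proof of Theorem~\ref{thm:ker}}\ \ By~(\ref{eq:dn}), condition (a) says that $\kappa_h$ kills all
conjugates of all the $\eps_n$. By Lemma~\ref{lem:span}, condition (d) says that $\kappa_h(V_\chi)=0$ whenever
$\chi(p)\neq1$.

{\em Each of (a) and (d) implies (b).} For (d) this is Lemma~\ref{lem:finite} with $r=p$. If (a) holds, then
Lemma~\ref{lem:span} with $k=1$ gives $\kappa_h(V_\chi)=0$ unless $\chi(r)=1$ for some prime $r\mid pf'$. By
Lemma~\ref{lem:finite} there are only finitely many such $\chi$.

{\em (b) implies (c).} Choose $s$ such that all the exceptional characters are trivial on $\Gamma_s$. Checking on
each $V_\chi$, we find
\begin{equation}\label{eq:inv}
\kappa_h(\gamma v)=\kappa_h(v)\qquad\mbox{for all $\gamma\in\Gamma_s$ and $v\in V$.}
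\end{equation}
So if $(\alpha_n)_n$ is norm-coherent, $g\in G_\infty^+$ and $m\geq n\geq s$, then
\[
\kappa_h(g\alpha_n)=[K_m^+:K_n^+]\,\kappa_h(g\alpha_m)\ \in\ [K_m^+:K_n^+]\,\Z_p .
\]
The degree is a power of $p$ which tends to infinity with $m$, so $\kappa_h(g\alpha_n)=0$. For $n<s$, the term
$\alpha_n$ is a product of conjugates of $\alpha_s$, so it too is killed.

{\em (c) implies both (a) and (d).} Applying (c) to the sequences $(g\eps_{n,k})_n$ for $g\in G_\infty^+$, we see
that $\kappa_h$ kills all conjugates of all the $\eps_{n,k}$. The case $k=1$ is (a). Now let $\chi$ be a character
of $G_n^+$ with $\chi(p)\neq1$, and choose $k$ so that $f'/k$ is the prime-to-$p$ part of $f_\chi$. Then $f_\chi$
divides $f_n/k$, and $\chi(r)=0$ for every prime $r\neq p$ dividing $f_n/k$. Lemma~\ref{lem:span} gives
$\kappa_h(V_\chi)=0$, which proves (d).\ePf

\rem The proof in~\cite[\S 4]{Sol} establishes a formula for the variation of $\fj_\infty$ with the field, shows
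that the twisted Euler factors in it are non-zero-divisors, describes the fixed field of the kernel for every
subfield of every $K_n$, and assembles these fields. All of this is replaced above by Lemma~\ref{lem:finite} and
the implication (b)$\Rightarrow$(c). That implication is a form of the familiar fact that $\Z_p$ carries no
non-zero, translation-invariant, $\Z_p$-valued measure.

\section{The $\Lambda$-Torsion Submodule}\label{sec:tor}
Let $\Lambda=\Z_p[[\Gamma_0]]$, an integral domain. It acts on $\fX_\infty$ by
$\gamma.h=\tilde\gamma h\tilde\gamma^{-1}$, where $\tilde\gamma$ is any lift of $\gamma\in\Gamma_0$. If
$\chi_{cyc}$ denotes the cyclotomic character, the definition of $\kappa_h$ gives
\begin{equation}\label{eq:equiv}
\kappa_{\gamma.h}(\alpha)=\chi_{cyc}(\gamma)\,\kappa_h(\gamma^{-1}\alpha)
\end{equation}
for every $p$-unit $\alpha$ of $K_\infty$.

Let $N_\infty$ be the field generated over $K_\infty$ by the $p$-power roots of all its units. Real units suffice,
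since the square of any unit of $K_\infty$ is a root of unity times a real unit. We use one classical result of
Iwasawa~\cite{Iw}, which is also used in~\cite{Sol}: {\em the $\Lambda$-module $\Gal(M_\infty/N_\infty)$ is
torsion}. (It is the Kummer dual of the direct limit of the $p$-class groups of the $K_n$;
see~\cite[\S 13.5 and Prop.~15.34]{Wash}.) We can now recover part~3 of~\cite[Theorem~7]{Sol}.

\begin{thm}
The group $\ker(\fd_\infty)=\Gal(M_\infty/N_\infty^0)$ is the $\Lambda$-torsion submodule of $\fX_\infty$.
\end{thm}
\bPf Let $\iota$ be the involution of $\Lambda$ with $\iota(\gamma)=\chi_{cyc}(\gamma)\gamma^{-1}$.
By~(\ref{eq:dn}), (\ref{eq:equiv}) and continuity, $\fd_\infty(\lambda.h)=\iota(\lambda)\fd_\infty(h)$ for all
$\lambda\in\Lambda$. As $\Z_p[[G_\infty^+]]$ is free over $\Lambda$, every torsion element lies in
$\ker(\fd_\infty)$.

Conversely, suppose $\fd_\infty(h)=0$. Then~(\ref{eq:inv}) holds for some $s$. Take $\gamma\neq1$ in $\Gamma_s$ and
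put $h'=(\gamma-\chi_{cyc}(\gamma)).h$. By~(\ref{eq:inv}) and~(\ref{eq:equiv}), $\kappa_{h'}$ vanishes on $V$.
Hence $h'$ lies in $\Gal(M_\infty/N_\infty)$ and is torsion. Since $\gamma-\chi_{cyc}(\gamma)$ is a non-zero element
of $\Lambda$, it follows that $h$ is torsion.\ePf

\begin{thebibliography}{99}
\bibitem{All} T. All, On $p$-adic annihilators of real ideal classes, {\em J. Number Theory} 133 (2013),
2324--2338.
\bibitem{Gross} B. Gross, Kolyvagin's work on modular elliptic curves, in {\em $L$-functions and Arithmetic},
London Math. Soc. Lecture Note Ser. 153, 1991, 235--256.
\bibitem{Iw} K. Iwasawa, On $\Z_l$-extensions of algebraic number fields, {\em Ann. of Math.} 98 (1973), 246--326.
\bibitem{Jau} J.-F. Jaulent, Annulateurs circulaires des groupes de classes logarithmiques, arXiv:2003.12301.
\bibitem{KS} J. Kraft and R. Schoof, Computing Iwasawa modules of real quadratic number fields,
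{\em Compositio Math.} 97 (1995), 135--155.
\bibitem{Kuz} L. V. Kuz'min, The Tate module for algebraic number fields, {\em Math. USSR Izv.} 6 (1972), 263--321.
\bibitem{McC} W. McCallum, Greenberg's conjecture and units in multiple $\Z_p$-extensions, arXiv:math/0007209.
\bibitem{NQD} T. Nguyen Quang Do, On equivariant characteristic ideals of real classes, arXiv:1305.6466.
\bibitem{NN} T. Nguyen Quang Do and V. Nicolas, Nombres de Weil, sommes de Gauss et annulateurs galoisiens,
{\em Amer. J. Math.} 133 (2011).
\bibitem{Rubin} K. Rubin, Global units and ideal class groups, {\em Invent. Math.} 89 (1987), 511--526.
\bibitem{Sol} D. Solomon, Some new maps and ideals in classical Iwasawa theory with applications,
{\em Acta Arith.} 162 (2014); arXiv:0905.4336.
\bibitem{Thaine} F. Thaine, On the ideal class groups of real abelian number fields, {\em Ann. of Math.} 128
(1988), 1--18.
\bibitem{Wash} L. Washington, {\em Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Mathematics 83,
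Springer, 1997.
\end{thebibliography}
\end{document}
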